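\documentclass[pra,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}

\begin{document}

\title{Fault-Tolerant Quantum Computation in Contact with Ohmic Heat Baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove threshold theorems for Hamiltonian models of a quantum computer that is permanently coupled to bosonic heat baths. For an Ohmic bath with coupling $\alpha$ and cutoff $\Omega$, and gate time $\tau$, the best previous theorem requires $\alpha\Omega\tau$ to be small. We replace this quantity by $\alpha\ln(\Omega\tau)$, with all three components of each qubit coupled. For coupling along one axis, renormalized control removes the cutoff from the threshold entirely. Finally, we show that fresh qubits need not be supplied: a cold bath that causes the errors can also reset the ancillas. No Born or Markov approximation is made.
\end{abstract}
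\maketitle

\section{Introduction}

Whether a real heat bath satisfies the hypotheses of any threshold theorem has been questioned by Alicki \cite{Alicki}, building on \cite{AHHH,ALZ}. He argues that the $1/t^2$ tail of thermal correlations makes the error map of a single time step nonlocal, and that theorems which avoid such maps rest on unphysical assumptions. Two demands on a theory of fault-tolerant quantum computation (FTQC) can be drawn from his critique. The first concerns high frequencies:\\

\emph{The admissible coupling to the bath should depend at most weakly on its ultraviolet cutoff.}\\

The second concerns the removal of entropy:\\

\emph{Pure ancillas should be produced by the same Hamiltonian dynamics that produces the noise.}\\

We know of no theorem that meets either demand for a Hamiltonian model of a generic heat bath. The closest result is that of Ng and Preskill \cite{NP} for Gaussian baths. It tolerates the $1/t^2$ tail. However, for an Ohmic bath with coupling $\alpha$ and cutoff $\Omega$ it needs $\alpha\Omega\tau\ll1$, where $\tau$ is the gate time, and it assumes a separate source of fresh qubits. Those authors leave the reduction of the cutoff dependence as an open problem.

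Here both demands are met. Theorem 1 shows that, for any Gaussian bath, it suffices to control the error of one isolated gate and the bath correlations between \emph{distinct} locations. We apply it to qubits with private Ohmic baths at temperature $T$.

Theorem 2 gives a threshold for $\alpha[1+\ln(1+\Omega\tau)+T\tau]$. The admissible value of $\Omega\tau$ thus grows from order $1/\alpha$ to $e^{c/\alpha}$. Theorem 3 gives a threshold for $\alpha(1+T\tau)$, uniformly in $\Omega$, when the coupling is along one axis and the control is renormalized. Theorem 4 establishes FTQC for a purely Hamiltonian machine, with no fresh qubits and no intermediate measurements.

We put $\hbar=k_B=1$. The letters $C,c$ denote positive constants that depend only on the fault-tolerant scheme and may change from line to line.

\section{Fault-Tolerance and Gaussian Baths}

\subsection{Hamiltonian model and locality of noise}

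Time is divided into steps of length $\tau$. In each step the qubits are partitioned into \emph{locations} of at most $m$ qubits. Location $l$ should perform a channel ${\cal U}_l$, which is a unitary gate, the identity, or a reset to $|0\rangle$. The set of all locations is $\Lambda$. In the interaction picture of the bath,
\begin{equation}
H(t)=\sum_l h_l(t)+\sum_a\sigma^a\otimes B_a(t),
\end{equation}
where $a=(j,\mu)$ labels a qubit and a Pauli matrix. We assume the following.\\

G1) The control $h_l(t)$ acts only within location $l$. It may be arbitrarily strong. Except in Theorem 4, it may be supplemented by instantaneous resets.

G2) The $B_a(t)$ are free bosonic fields, initially in a Gaussian state of mean zero that is uncorrelated with the qubits. The correlation function $F_{ab}(t,t')=\langle B_a(t)B_b(t')\rangle$ is bounded and piecewise continuous.\\

For $A\subseteq\Lambda$, let $\Phi(A)$ be the reduced dynamics of the whole computation when each location outside $A$ is decoupled from the bath and performs ${\cal U}_l$ exactly. The true dynamics is $\Phi(\Lambda)$. M\"obius inversion defines maps $\Phi_L$ by $\Phi(A)=\sum_{L\subseteq A}\Phi_L$. The part of the dynamics with faults at all locations of a set $I$ is
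\begin{equation}
{\cal D}(I)=\sum_{L\supseteq I}\Phi_L=\sum_{J\subseteq I}(-1)^{|J|}\Phi(\Lambda\setminus J).
\label{D}
\end{equation}
The noise has \emph{strength} $\eta$ if
\begin{equation}
\|{\cal D}(I)\|_\diamond\le\eta^{|I|}\qquad\text{for all }I\subseteq\Lambda .
\label{local}
\end{equation}
This is a superoperator form of the local noise condition of \cite{AGP}. It always holds with $\eta=2$.

Condition (\ref{local}) differs from the condition A2 examined in \cite{Alicki}, which concerns the reduced map of each separate step. There, a pair of correlated faults at distant times appears as a many-qubit error, because the earlier fault has been propagated through the circuit. In (\ref{local}) it counts as two faults.

From coding theory we need one result, due to Aharonov and Ben-Or \cite{AB}. Its use with a common environment is explained in \cite{TB}.\\

\emph{There are constants $m,N_0$ and a finite universal gate set with the following property. For every circuit with $M$ locations and every $k$, there is a simulating circuit of gates, waits and resets which is measured only at the end. It is partitioned into $M$ $k$-rectangles, and each $j$-rectangle is partitioned into at most $N_0$ $(j-1)$-rectangles. A $0$-rectangle is a location. Given a set $A$, call a location bad if it lies in $A$, and call a $j$-rectangle bad if it contains at least two bad $(j-1)$-rectangles. Call $A$ sparse if no $k$-rectangle is bad. If all locations outside a sparse set are ideal, then the classically decoded output has the ideal distribution, whatever happens inside the set.}\\

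A discarded qubit that awaits its next reset belongs to no rectangle, since it is in effect part of the environment. For completeness we give the standard inclusion--exclusion argument \cite{AGP} in the form we need.\\

\textbf{Proposition 1.} \emph{Let the noise have strength $\eta<\eta_*=2/(eN_0^2)$. Then the output distribution is within $(1+\eta_k)^M-1$ of the ideal one in $\ell^1$, where $\eta_k=\eta_*(\eta/\eta_*)^{2^k}$. Hence accuracy $\varepsilon$ is reached with overhead polylogarithmic in $M/\varepsilon$.}\\

\emph{Proof.} Subsets of sparse sets are sparse. By M\"obius inversion, $\Phi_L$ therefore contributes nothing to the output distribution if $L$ is sparse and nonempty. The error is the contribution of $\sum_Lb(L)\Phi_L$, where $b$ is the indicator of non-sparse sets.

Write $b=\sum_Ic_I\prod_{l\in I}x_l$, where $x_l$ is the indicator of $l\in L$. Then $\sum_Lb(L)\Phi_L=\sum_Ic_I{\cal D}(I)$ has norm at most $\|b\|:=\sum_I|c_I|\eta^{|I|}$. This norm is multiplicative on polynomials in disjoint variables.

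The indicator that at least two of several Boolean variables equal one is $\sum_{r\ge2}(-1)^r(r-1)e_r$, where $e_r$ are the elementary symmetric polynomials. By induction, the indicator that a given $j$-rectangle is bad has norm at most
\[
\sum_{r\ge2}(r-1)\binom{N_0}{r}\eta_{j-1}^r\le\binom{N_0}{2}\eta_{j-1}^2(1+\eta_{j-1})^{N_0}\le\eta_{j-1}^2/\eta_*=\eta_j .
\]
Finally, $b=1-\prod_{i=1}^M(1-b_i)$, where $b_i$ indicates that the $i$-th $k$-rectangle is bad. \hfill$\square$

\subsection{From single gates to the whole computer}

The theorems of \cite{TB,AGP,AKP,Preskill} require an interaction of small operator norm, which excludes bosonic fields. The renormalization group analysis of \cite{NMB} treats such fields, but rests on unproved hypotheses. Ng and Preskill \cite{NP} prove a threshold for
\begin{equation}
\lambda_{\rm NP}=\max_l\int_l\int_\Lambda|F| .
\label{NP}
\end{equation}
Here $\int_l$ includes the sum over the indices $a$ of location $l$ and the integral over its duration. For an Ohmic bath, the large part of (\ref{NP}) comes from pairs of points in the same location. We shall sum those pairs exactly.

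Let ${\cal V}_l$ be the channel that location $l$ performs when no other location is coupled to the bath. Define
\begin{equation}
\delta=\max_l\|{\cal V}_l-{\cal U}_l\|_\diamond,\qquad
\kappa=\max_l\int_l\int_{\Lambda\setminus\{l\}}|F| .
\end{equation}
Thus $\delta$ is the error measured in an experiment with a single gate.\\

\textbf{Theorem 1.} \emph{Assume G1, G2 and $\kappa\le1/8$. Then the noise has strength}
\begin{equation}
\eta=\delta+\sqrt{8e\kappa}.
\end{equation}

The proof uses an expansion around an interacting model. For $x=(a,t,\pm)$ put ${\cal S}_{(a,t,+)}\rho=-i\sigma^a\rho$ and ${\cal S}_{(a,t,-)}\rho=i\rho\sigma^a$. Let $\Phi_F[x_1,\dots,x_p]$ be the reduced dynamics for a bath with correlation function $F$, with the maps ${\cal S}_{x_i}$ inserted at their respective times. This is a composition of channels and complete contractions, so
\begin{equation}
\|\Phi_F[x_1,\dots,x_p]\|_\diamond\le1 .
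\label{one}
\end{equation}
We call a pair $(x,y)$ a \emph{chord}. Its weight $G_F(x,y)$ is the correlation of the two fields, taken in closed-time-contour order. It is linear in $F$, and its modulus is $|F_{ab}(t,t')|$ for each of the four choices of signs.\\

\textbf{Lemma 1.} \emph{Let $F$ and $F'$ satisfy G2. Put $F''=F-F'$ and $\lambda=\iint|F''|$, where the integrals run over all coupled indices and times. Then}
\begin{equation}
\Phi_F=\sum_{n\ge0}\frac1{2^nn!}\int\prod_{i=1}^nG_{F''}(x_i,y_i)\;\Phi_{F'}[x_1,y_1,\dots,x_n,y_n].
\label{chords}
\end{equation}
\emph{The $n$-th term has norm at most $(2\lambda)^n/n!$. In particular, $\|\Phi_F-\Phi_{F'}\|_\diamond\le e^{2\lambda}-1$.}\\

\emph{Proof.} For $F'=0$, Eq.~(\ref{chords}) is the Dyson series evaluated by Wick's theorem. It converges absolutely and also holds in the presence of further insertions. Substitute $G_F=G_{F'}+G_{F''}$ in this series. The terms with $n$ factors $G_{F''}$ and $n'$ factors $G_{F'}$ have the coefficient $1/(2^{n+n'}n!\,n'!)$. Summing over $n'$ gives (\ref{chords}), and (\ref{one}) gives the bound. \hfill$\square$\\

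The lemma is a form of the Feynman--Vernon expansion \cite{FV}. Comparison bounds of this type are known \cite{Mascherpa,Huang}. The new step is the choice of $F'$ below, and the final counting follows \cite{AKP,NP}.\\

\emph{Proof of Theorem 1.} Fix $I$. Partition $\Lambda$ into blocks: each $l\in I$ is a block, and $\Lambda\setminus I$ is one more. Let $F'$ equal $F$ within each block and vanish between blocks. This is the correlation function of a model in which every block has its own copy of the bath. Apply Lemma 1 to each term $\Phi(\Lambda\setminus J)$ of (\ref{D}).

Consider a fixed list of chords, and let $I'\subseteq I$ be the set of locations of $I$ that contain an endpoint. The list occurs in $\Phi(\Lambda\setminus J)$ exactly when $J\subseteq I\setminus I'$. A location $l\in I\setminus I'$ has its own bath and no insertions. It therefore performs ${\cal V}_l$ if $l\notin J$, and ${\cal U}_l$ if $l\in J$. The alternating sum over $J$ puts ${\cal V}_l-{\cal U}_l$ at every such location. All other factors have norm at most one, so the sum has norm at most $\delta^{|I\setminus I'|}$.

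It remains to integrate over the lists with a given $I'$, of size $r$. Each chord joins different blocks, so it has an endpoint in $I'$. For one such chord, $\frac12\iint|G_{F''}|\le4\kappa r$. The list contains at least $r/2$ chords. For any $y\ge1$, the total weight is thus at most
\[
\sum_{n\ge r/2}\frac{(4\kappa r)^n}{n!}\le y^{-r/2}e^{4\kappa ry}.
\]
The choice $y=1/(8\kappa)$ gives $(8e\kappa)^{r/2}$. Summing over $I'\subseteq I$ yields $\|{\cal D}(I)\|_\diamond\le(\delta+\sqrt{8e\kappa})^{|I|}$. \hfill$\square$\\

With ideal control, $\kappa\le\lambda_{\rm NP}$ and $\delta\le e^{2\lambda_{\rm NP}}-1$. Theorem 1 therefore contains the threshold of \cite{NP}, up to constants. The error of a gate can depend on the earlier history of the bath \cite{Burgelman}, and the theorem bounds all such effects through $\kappa$.

\section{Thermal Environments and the Cutoff}

\subsection{Coupling along all three axes}

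From now on the fields $B_a$ are independent and stationary, as in the private bath model of \cite{Alicki}. Each has $F(t)=\int R(\omega)e^{-i\omega t}d\omega$ with
\begin{equation}
R(\omega)=\alpha\,\frac{\omega\,e^{-|\omega|/\Omega}}{1-e^{-\omega/T}} .
\label{ohmic}
\end{equation}
This density satisfies the Kubo--Martin--Schwinger condition. When all three axes are coupled, it also satisfies the nontriviality conditions R1 and R2 of \cite{Alicki}: the spectral density matrix is $R(\omega)$ times the identity, and $R(\omega)\ge\alpha\omega/e$ on $[0,\Omega]$. Put
\begin{equation}
\xi=\alpha\,[1+\ln(1+\Omega\tau)+T\tau].
\end{equation}

\textbf{Theorem 2.} \emph{Let each field have the density (\ref{ohmic}), with coupling at most $\alpha$. Let each gate be driven by a control that generates it exactly in the absence of the bath, with $\int\|h_l\|dt\le\pi$. Let resets be performed at the beginning of a step. Then the noise has strength $\eta\le C\sqrt\xi$. In particular, FTQC is possible whenever $\xi\le c$.}\\

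Every gate can be generated within this bound on $h_l$. The difficulty lies in estimating $\delta$, since $\alpha\Omega\tau$ is large and the three couplings do not commute. We use the pull-through formula, a standard tool for such Hamiltonians \cite{BFS}, together with Kramers degeneracy. Let $J_0\psi=\psi\otimes|{\rm vac}\rangle$.\\

\textbf{Lemma 2.} \emph{Consider one qubit and finitely many modes,}
\[
K=\sum_k\omega_ka_k^\dagger a_k+\sum_kg_k\sigma^{\mu_k}(a_k+a_k^\dagger),
\]
\emph{with $g_k$ real, $\omega_k\ge\omega_{\min}>0$ and $\nu=\sum_kg_k^2/\omega_k^2<1/12$. The lowest eigenvalue $E$ has multiplicity two, and there is no other eigenvalue in $[E,E+\omega_{\min}/2]$. There is an isometry $J$ from $\mathbb C^2$ onto the ground space with $\|J-J_0\|\le\sqrt{2\nu}$.}\\

\emph{Proof.} The spectrum is discrete. If $K\psi=E'\psi$ and $\|\psi\|=1$, then
\[
(K-E'+\omega_k)a_k\psi=-g_k\sigma^{\mu_k}\psi .
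\]
Hence the mean number of bosons in $\psi$ is at most $\nu$ if $E'=E$, and at most $4\nu$ if $E'\le E+\omega_{\min}/2$. In the latter case the projector $J_0J_0^\dagger$ has expectation at least $1-4\nu>2/3$. Its trace is two, so there are at most two such orthogonal eigenvectors.

Let $\Theta$ be complex conjugation in the standard basis, followed by $\sigma^y\otimes(-1)^{\sum_k a_k^\dagger a_k}$. It reverses all Pauli matrices and all $a_k+a_k^\dagger$, so it commutes with $K$. Since $\Theta^2=-1$, every eigenvalue has even multiplicity. This proves the spectral statements.

For an isometry $J$ onto the ground space, the singular values of $J_0^\dagger J$ are at least $\sqrt{1-\nu}$. By polar decomposition we may choose $J$ with $J_0^\dagger J\ge0$. Then $\|J-J_0\|^2\le2-2\sqrt{1-\nu}\le2\nu$. \hfill$\square$\\

\textbf{Lemma 3.} \emph{Split the spectral density of each field into nonnegative integrable parts, $R=R_1+R_2$, with $R_1$ supported in $[\omega_{\min},\infty)$ for some $\omega_{\min}>0$. Suppose that for each qubit}
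\[
\sum_\mu\int\frac{R_1(\omega)}{\omega^2}\,d\omega\le\nu<\frac1{12},\qquad
\sum_\mu\int_0^\tau\!\!\int_0^\tau|F_2(t-t')|\,dt\,dt'\le\lambda .
\]
\emph{For the controls of Theorem 2, $\delta\le4(1+\pi)m\sqrt{2\nu}+e^{2m\lambda}-1$.}\\

\emph{Proof.} By Lemma 1, dropping $R_2$ costs at most $e^{2m\lambda}-1$. The remaining density describes modes in the vacuum. Round their frequencies up to a fine grid and discard the far tail. This leaves finitely many modes and does not increase $\nu$. By Lemma 1 it changes the channel arbitrarily little.

Let ${\bf J}$ and ${\bf J}_0$ be the tensor products of $J$ and $J_0$ over the qubits of the location. Then $\|{\bf J}-{\bf J}_0\|\le\theta:=m\sqrt{2\nu}$. For $H=h+\sum_j(K_j-E_j)$ we have
\[
H{\bf J}-{\bf J}h=h({\bf J}-{\bf J}_0)-({\bf J}-{\bf J}_0)h .
\]
Let $V$ and $U$ be the evolutions generated by $H$ and $h$. Duhamel's formula gives $\|V{\bf J}-{\bf J}U\|\le2\pi\theta$, and so $\|V{\bf J}_0-{\bf J}_0U\|\le2(1+\pi)\theta$. The channels defined by two isometries differ by at most twice their distance. A reset location is an ideal reset followed by a wait, so it obeys the same bound. \hfill$\square$\\

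\emph{Proof of Theorem 2.} We may assume that $\xi$ is small. Write $R=R_0+R_T$, where
\[
R_0(\omega)=\alpha\omega e^{-\omega/\Omega}\,{\bf 1}_{\omega>0},\qquad
R_T(\omega)=\frac{\alpha|\omega|e^{-|\omega|/\Omega}}{e^{|\omega|/T}-1}.
\]
The function $R_T$ is even, and it is convex and decreasing for $\omega>0$. By P\'olya's criterion its Fourier transform $F_T$ is nonnegative. Therefore
\begin{equation}
F_0(t)=\frac{\alpha}{(\Omega^{-1}+it)^2},\qquad\int|F_T|\,dt=2\pi R_T(0)=2\pi\alpha T .
\label{FT}
\end{equation}
For a given $u$, the times $t\in[0,\tau]$ with $t-u\notin[0,\tau]$ have measure $\min(|u|,\tau)$. It follows that
\begin{equation}
\kappa\le3m\int|F(u)|\min(|u|,\tau)\,du\le3m\alpha\,[\ln(1+\Omega^2\tau^2)+2+2\pi T\tau]\le C\xi .
\label{kappa}
\end{equation}
In Lemma 3 take $R_1=R_0{\bf 1}_{\omega\ge1/\tau}$. Using $e^{-x}\le1/(1+x)$, we may take $\nu=3\alpha\ln(1+\Omega\tau)$. The rest of $R_0$ has integral at most $\alpha/(2\tau^2)$, so we may take $\lambda=3\alpha(\frac12+2\pi T\tau)$. Hence $\delta\le C\sqrt\xi$, and Theorem 1 completes the proof. \hfill$\square$\\

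The logarithm cannot be omitted from this bound on $\eta$. For an idle qubit coupled through $\sigma^z$ at $T=0$, the coherence is multiplied in one step by $\exp(-2\iint F_0)=(1+\Omega^2\tau^2)^{-2\alpha}$. Already for this one-location circuit, (\ref{local}) forces $\eta\ge1-(1+\Omega^2\tau^2)^{-2\alpha}$.

The same proof covers the density used in \cite{Alicki} to exhibit the thermal tail. With a cutoff added, it is $R(\omega)=\Gamma e^{-|\omega|/\Omega}\min(1,e^{\omega/T})$. Let $0<T\le1/\tau\le\Omega$ and $b=1/T+1/\Omega$. Then
\[
|F(t)|=\Gamma\left|\frac1{\Omega^{-1}+it}+\frac1{b-it}\right|\le\frac{2\Gamma b}{|t|\max(b,|t|)},
\]
so $\kappa\le12m\Gamma\tau[2+\ln(b/\tau)]$. Splitting at $\omega=1/\tau$ gives $\nu=3\Gamma\tau$ and $\lambda=6\Gamma\tau$. Thus $\eta^2\le C\Gamma\tau[1+\ln(1/T\tau)]$, and this model has a threshold independent of $\Omega$.

\subsection{Renormalized control}

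The model of \cite{Alicki} allows cutoff-dependent counterterms in the control. For the usual spin-boson coupling $\sum_j\sigma^z_j\otimes B_j$, explicit counterterms eliminate the cutoff from the threshold.

Let $\tau=2w$ and $\Omega w\ge1$. The control acts only in the \emph{windows} $[k\tau,k\tau+w]$, which are separated by \emph{buffers} of length $w$. The bath stays coupled throughout. Resets take place inside windows, and in the first window all qubits are reset. The final readout is in the $\sigma^z$ basis.

For a gate $e^{-ihw}$ with $\|h\|\le\pi/w$, we apply the bare Hamiltonian
\begin{equation}
\langle z|h^{\rm bare}|z'\rangle=(\Omega w)^{2\alpha\,d(z,z')}\langle z|h|z'\rangle ,
\label{bare}
\end{equation}
where $z,z'$ are strings of $\sigma^z$ eigenvalues and $d$ is the Hamming distance. This factor, and the kink expansion used below, are familiar from the theory of a single dissipative spin \cite{Leggett}.\\

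\textbf{Theorem 3.} \emph{Let the fields $B_j$ have the density (\ref{ohmic}). The computer just described has the same output distribution as a model with noise strength $\eta\le C\sqrt{\alpha(1+T\tau)}$. Hence FTQC is possible whenever $\alpha(1+T\tau)\le c$, however large $\Omega$ is.}\\

\emph{Proof.} We may assume that $\alpha(1+T\tau)$ is small.

\emph{1. Smooth boundaries between locations.} Let $\chi_k$ equal one on the $k$-th window and fall linearly to zero across the two adjacent buffers, so that $\sum_k\chi_k=1$. Write $B(f)=\int f(t)B(t)dt$. On a given buffer, let $r^-$ be the falling ramp and $r^+$ the rising one. Field commutators are scalars and $(\sigma^z)^2=1$. Up to a scalar phase, the evolution of a qubit and its bath across the buffer is therefore
\[
e^{-i\sigma^zB(r^+)}\,e^{-i\sigma^zB(r^-)} .
\]
So we may replace $B(t)$ by $(2/w)B(r^-)$ on the first half of the buffer, and by $(2/w)B(r^+)$ on the second half. The new field satisfies G2. We let time steps begin and end at the midpoints of buffers. We also append a falling ramp after the last window, which commutes with the readout. By the same identity, ${\cal V}_l$ is now the channel obtained with the smoothly switched coupling $\chi_k(t)\sigma^zB(t)$.

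\emph{2. The bound on $\kappa$.} Put $Q(u)=\alpha\ln[(\Omega^{-1}+iu)/w]$. Then $Q''=F_0$ and
\begin{equation}
|Q(u)|\le\alpha\,[\ln(3w/|u|)+3]\qquad(0<|u|\le3w).
\label{Q}
\end{equation}
We estimate the contribution of one qubit. By (\ref{FT}), $F_T$ contributes at most $2\pi\alpha T\tau$.

For $F_0$, consider first the two ramps of one buffer, taken to be $[0,w]$. Their correlation is $-\iint Q(t-t')\,dr^-(t)\,dr^+(t')$. Here $dr^-$ is a unit mass at $0$ minus $dt/w$, and $dr^+$ is $dt/w$ minus a unit mass at $w$. The point masses are a distance $w$ apart, so (\ref{Q}) bounds the integral by $C\alpha$.

All remaining terms are bounded by
\[
\alpha\iint\frac{\chi_k(t)\,[1-\chi_k(t')]}{(t-t')^2}\,dt\,dt',
\]
taken over pairs that do not lie in the same buffer. Pairs with $|t-t'|>w$ give at most $6\alpha$. A closer pair contributes only if it straddles one of the four corners of $\chi_k$, and then the numerator is at most $|t-t'|/w$. These pairs give at most $8\alpha$. Hence $\kappa\le C\alpha(1+T\tau)$.

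\emph{3. The bound on $\delta$.} At a reset location ${\cal V}_l={\cal U}_l$, because the coupling preserves $|0\rangle$. At a gate, Lemma 1 removes $F_T$ at a cost $C\alpha T\tau$. Let $V$ be the remaining evolution, with the bath initially in the vacuum.

Expand ${\bf J}_0^\dagger V{\bf J}_0$ in powers of $h^{\rm bare}$, with vertices at times $t_1<\dots<t_n$ in the window. Each qubit follows a path $z(t)=\pm1$. With $f=\chi_kz$, its bath contributes the factor
\begin{equation}
\exp\Big[-\iint_{t>t'}f(t)f(t')F_0(t-t')\Big]
=\exp\Big[i\alpha\Omega\int\chi_k^2+\frac12\iint Q(|t-t'|)\,df(t)\,df(t')\Big].
\label{kinks}
\end{equation}
We integrated by parts twice, using $Q'(0)=i\alpha\Omega$. The first term is a phase independent of the path. The measure $df$ consists of two ramps and of alternating point charges $q_i=\pm2$ at the flip times $u_1<u_2<\cdots$. The self-interaction of each charge is $e^{2Q(0)}=(\Omega w)^{-2\alpha}$, which (\ref{bare}) cancels exactly.

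Let $X$ be the rest of the exponent, summed over the qubits. By (\ref{Q}), the terms that involve a ramp total at most $C\alpha(1+n)$. The real and imaginary parts of $Q(u)$ are monotone for $u>0$. An alternating sum of a monotone sequence is bounded by three times its largest modulus. Consequently
\[
\Big|\sum_{j>i}q_iq_jQ(u_j-u_i)\Big|\le24\alpha\Big[\ln\frac{3w}{u_{i+1}-u_i}+3\Big].
\]
The flip times of each qubit form a subset of the $t_i$. Hence, with $C_1$ depending only on $m$,
\[
|X|\le\alpha Y,\qquad Y=C_1\Big[1+n+\sum_{i<n}\ln\frac w{t_{i+1}-t_i}\Big].
\]
Put $\alpha_1=1/(2C_1)$. For $\alpha\le\alpha_1$, convexity gives $|e^X-1|\le(\alpha/\alpha_1)e^{\alpha_1Y}$. Setting $X=0$ in the expansion gives $e^{i\vartheta}U$, where $U$ is the ideal gate and $\vartheta$ is the total phase in (\ref{kinks}). There are at most $2^{m(n+1)}$ paths of order $n$. Dirichlet's integral over the times gives
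\[
\|{\bf J}_0^\dagger V{\bf J}_0-e^{i\vartheta}U\|\le2^m\frac\alpha{\alpha_1}\Big[e^{1/2}+\sum_{n\ge1}\frac{(2^m\pi)^n\,e^{(n+1)/2}\,\pi^{(n-1)/2}}{\Gamma\big((n+3)/2\big)}\Big]\le C\alpha .
\]
Since $V{\bf J}_0$ and ${\bf J}_0U$ are isometries, $\|V{\bf J}_0-e^{i\vartheta}{\bf J}_0U\|^2\le2C\alpha$. Thus $\delta\le C\sqrt\alpha+C\alpha T\tau$, and Theorem 1 applies. \hfill$\square$

\section{Fault-Tolerance without Fresh Qubits}

Alicki, Lidar and Zanardi \cite{ALZ} argued that fast gates, cold ancillas and Markovian noise are not mutually consistent. Ben-Or, Gottesman and Hassidim \cite{BGH} showed that non-unital noise can itself serve as a refrigerator, but they postulate independent Markovian noise. We adopt their idea of cooling by the noise, and realize it in the Hamiltonian model.

Since $2\pi R(\omega)\le\int|F|dt$, a small value of (\ref{NP}) rules out relaxation within one time step at any frequency. Theorem 1 has no such restriction. An Ohmic bath can relax a qubit with a large level splitting while it hardly disturbs a degenerate one.\\

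\textbf{Theorem 4.} \emph{There are constants $s,c>0$ with the following property. Let all three axes of every qubit be coupled, with the density (\ref{ohmic}) and $\alpha>0$. Suppose that a level splitting $\omega_q\le\Omega$ is available such that}
\begin{equation}
\alpha\,[1+\ln(\Omega/\omega_q)]\le c,\qquad T\le c\,\omega_q .
\label{cold}
\end{equation}
\emph{Take $\tau=s/(\alpha\omega_q)$. Drive the gates as in Theorem 2, and replace each reset by one step of evolution with $h=\omega_q|1\rangle\langle1|$. Then the noise has strength at most $\eta_*/2$. Hence arbitrarily long computations can be performed, with polylogarithmic overhead, by a unitary evolution of qubits and baths followed by one final readout.}\\

For $\omega_q=\Omega$, the conditions reduce to $\alpha\le c$ and $T\le c\,\Omega$. The weak coupling limit \cite{Davies} describes relaxation at fixed $\Omega/\omega_q$. Here this ratio may be exponentially large in $1/\alpha$, so we estimate the reset directly. The dressing of the qubit, which is known to limit reset fidelity \cite{Ortega}, is controlled by Lemma 2.\\

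\emph{Proof.} By (\ref{cold}), $\xi\le c+c\ln(1+s/c)+sc$. This tends to zero with $c$ at fixed $s$. The bound (\ref{kappa}) does not involve the control, and gates and waits have error at most $C\sqrt\xi$. By Theorem 1, it suffices to make the error of a reset location smaller than any given constant.

Divide the step into $N$ intervals of length $\tau'=\tau/N$, and put $\gamma=\alpha\omega_q\tau'=s/N$. We shall choose first $s\ge1$ large, then $N$ so that $\gamma$ is small, and finally $c$. We may therefore assume that $\sqrt\xi\le\gamma^2$ and $\omega_q\tau'=\gamma/\alpha\ge4$. The constants $C$ below do not depend on $s$, $N$ or $c$.

\emph{1. Independent intervals.} Use Lemma 1 to remove $F_T$ and all correlations between different intervals. By the estimates (\ref{FT}) and (\ref{kappa}),
\begin{equation}
\|{\cal V}_l-{\cal W}^N\|_\diamond\le e^{CN\xi}-1 ,
\label{WN}
\end{equation}
where ${\cal W}$ is the channel for one interval with the density $R_0$. Let $p_b=\langle0|{\cal W}(|b\rangle\langle b|)|0\rangle$ for $b=0,1$.

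\emph{2. High frequencies.} Fix a smooth function $0\le\varphi\le1$ that equals one on $[0,4]$ and vanishes beyond $5$. Put $R_{\rm lo}(\omega)=R_0(\omega)\varphi(\omega/\omega_q)$ and $R_{\rm hi}=R_0-R_{\rm lo}$. Discretize $R_{\rm hi}$ as in Lemma 3. Lemma 2 applies with $\omega_{\min}=4\omega_q$ and $\theta:=\sqrt{2\nu}\le C\sqrt\xi$.

Let $H=K+h$, with eigenvalues $E_0\le E_1\le\cdots$ and eigenvectors $\psi_n$. Since $H\ge K$, the min--max principle gives $E_2>E+2\omega_q$. Moreover,
\[
\|(H-E-b\,\omega_q)J|b\rangle\|=\|(hJ-Jh)|b\rangle\|\le2\theta\omega_q .
\]
For $\theta\le1/8$ it follows that $|E_b-E-b\,\omega_q|\le\omega_q/4$. All other eigenvalues lie at least $3\omega_q/4$ away from $E+b\,\omega_q$. With suitable phases, therefore,
\begin{equation}
\|\psi_b-J_0|b\rangle\|\le C\theta,\qquad \omega_q/2\le E_1-E_0\le3\omega_q/2 .
\label{dressed}
\end{equation}
Let $P_b$ be the probability of ending in $\psi_0$ after time $\tau'$, starting from $\psi_b$, in the presence of the fields with density $R_{\rm lo}$. Since $|0\rangle\langle0|\otimes1\ge J_0|0\rangle\langle0|J_0^\dagger$, Eq.~(\ref{dressed}) gives $p_b\ge P_b-C\theta$.

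\emph{3. Low frequencies.} Two integrations by parts give $|F_{\rm lo}(t)|\le C\alpha\min(\omega_q^2,t^{-2})$. Thus $\iint|F_{\rm lo}|\le C\gamma$ over one interval. Apply Lemma 1 with $F'=0$, treating the qubit and the high-frequency modes as the system. The terms with two or more chords total at most $C\gamma^2$. The one-chord term has zero trace, and for $n\ne b$ it gives the transition probabilities
\[
P^{(1)}_{b\to n}=\sum_\mu|\langle\psi_n|\sigma^\mu|\psi_b\rangle|^2\int R_{\rm lo}(\omega)\,\Xi(\omega+E_n-E_b)\,d\omega,\qquad
\Xi(x)=\frac{4\sin^2(x\tau'/2)}{x^2}.
\]
For $b=0$ all energy differences are nonnegative, so
\[
\sum_{n\ne0}P^{(1)}_{0\to n}\le3\int R_{\rm lo}(\omega)\min(\tau'^2,4/\omega^2)\,d\omega\le C\xi .
\]
For $b=1$ and $n=0$, keep only $\mu=x$ and the frequencies within $1/\tau'$ of $E_1-E_0$. These lie in $[\omega_q/4,2\omega_q]$. There $R_{\rm lo}\ge\alpha\omega_q/(4e^2)$ and $\Xi\ge\tau'^2/2$. By (\ref{dressed}), the matrix element has modulus at least $1/2$. Hence $P^{(1)}_{1\to0}\ge2c_1\gamma$, with $c_1=1/(32e^2)$.

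Collecting these bounds and using $\sqrt\xi\le\gamma^2$, we obtain for small $\gamma$
\begin{equation}
p_0\ge1-C\gamma^2,\qquad p_1\ge c_1\gamma .
\label{p}
\end{equation}

\emph{4. Iteration.} The bath is invariant under $(B_x,B_y)\to(-B_x,-B_y)$, and $h$ commutes with $\sigma^z$. So ${\cal W}$ commutes with conjugation by $\sigma^z$, and populations evolve independently of coherences. By (\ref{p}), one interval takes an excited population $q$ to at most $(1-c_1\gamma)q+C\gamma^2$. For every input, the excited population after $N$ intervals is at most
\[
\bar q=e^{-c_1s}+C\gamma .
\]
Now let the input be entangled with a reference system. By the gentle measurement lemma, projecting the output qubit on $|0\rangle$ changes the joint state by at most $2\sqrt{\bar q}$ in trace norm. The projection removes weight at most $\bar q$ from the state of the reference. Together with (\ref{WN}), this gives
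\[
\|{\cal V}_l-{\cal U}_l\|_\diamond\le2\sqrt{\bar q}+\bar q+e^{CN\xi}-1 .
\]
The right side becomes arbitrarily small when $s$, $N$ and $c$ are chosen in the stated order. \hfill$\square$

\section{Concluding remarks}

The bath of Theorem 4 is thermal, is never switched off, couples to every Pauli operator, and satisfies the nontriviality conditions of \cite{Alicki}. Nevertheless, a computer in contact with this bath alone can run reliably for an arbitrarily long time. Within this model, neither thermal memory, nor a large cutoff, nor the need for cold ancillas prevents fault tolerance.

Several assumptions remain. The bath is Gaussian and initially uncorrelated with the qubits. The control fields are classical, and the final readout and its decoding are ideal. The constants have not been optimized and are not meant as engineering estimates. Theorem 1 allows spatial correlations, but only summable ones. It says nothing about shared baths for which $\kappa$ grows with the size of the computer, and obstacles have been reported for such long-range baths \cite{HL,NC,VF}. We have also not addressed the objections of \cite{Alicki} to self-correcting memories.

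It remains open whether the logarithm can be removed, at a fixed gate time, when all three axes are coupled. This would require preparing and controlling dressed qubits in a regime where Lemma 2 no longer keeps them close to the bare ones.

\end{document}
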